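\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
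\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\ta}{\widetilde{\alpha}}

\begin{document}

\title[Sharp bounds for superrigidity and K-stability]{Sharp bounds for birational superrigidity and K-stability of singular Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\gg0$, a hypersurface of degree $n+1$ in $\bP^{n+1}$ with isolated singularities of minimal exponent at least $1+\frac{2+\epsilon}{n}$ is birationally superrigid and K-stable. The constant $2$ is optimal for superrigidity. For index one complete intersections of fixed codimension and large dimension, we find the optimal conditions on ordinary singularities for both properties, and we show that local volumes of size $(1+\epsilon)^n$ already imply K-stability.
\end{abstract}

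\maketitle

\section{Introduction}

Birational superrigidity obstructs rationality, K-stability produces K\"ahler--Einstein metrics, and Fano complete intersections of index one are a standard testing ground for both. The smooth ones have both properties once the dimension is at least ten times the codimension \cite{Z1}. In the singular case, Liu and Zhuang proved the following, with a later refinement by Zhuang. An isolated singularity is called \emph{ordinary} if its projective tangent cone is smooth.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item Let $X\subseteq\bP^{n+1}$, $n\ge250$, be a hypersurface of degree $n+1$ with ordinary singularities of multiplicity at most $m$. If $m\le n-5$, then $X$ is birationally superrigid and K-stable \cite[Theorem 1.2]{LZ}. In fact $m\le n-2$ suffices for superrigidity and $m\le n$ for K-stability \cite[Theorem 1.3]{Z2}.
\item Fix $r,\delta$ and let $n\gg0$. An index one complete intersection $X\subseteq\bP^{n+r}$ of dimension $n$ with $\dim\Sing X\le\delta$ has both properties if its tangent cones are Fano complete intersections of index at least $4r+2\delta+2$ that are smooth in dimension $r+\delta$ \cite[Theorem 1.3]{LZ}.
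\end{enumerate}
\end{thm}

Pukhlikov \cite{P1,P3} treats general members with a point of high multiplicity. De Fernex treats nodal hypersurfaces \cite{dF2} and hypersurfaces satisfying a numerical condition on Jacobian ideals \cite{dF1}, which for ordinary points allows multiplicity about $2\sqrt n$. These results leave open how singular $X$ may be when its tangent cones are arbitrary. For $r\ge2$ they do not give the right bounds even for ordinary singularities.

Our main theorem makes no assumption on tangent cones. It uses Saito's minimal exponent $\ta_x(X)$, which equals $\frac{n+1}{m}$ at an ordinary point of multiplicity $m$.

\begin{thm}\label{thm:hyp}
For every $\epsilon>0$ there is an integer $N$ with the following property. Let $X\subseteq\bP^{n+1}$, $n\ge N$, be a hypersurface of degree $n+1$ with isolated singularities. If
\[\ta_x(X)\ge1+\frac{2+\epsilon}{n}\]
at every singular point $x$, then $X$ is birationally superrigid and K-stable.
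\end{thm}

This fails for $\epsilon=0$: an ordinary point of multiplicity $n-1$ has minimal exponent $1+\frac2{n-1}$, and it gives rise to a birational involution. The theorem covers ordinary points of multiplicity up to $n-2$, but also, for instance, the singularities $x_1^m+x_2^{n+1}+\dots+x_{n+1}^{n+1}=0$ with $m\le\frac n{3+\epsilon}$. We note that Park \cite{Park} has used the minimal exponent to give a criterion for GIT stability.

In higher codimension we prove two results.

\begin{thm}\label{thm:ord}
Fix $r$ and let $n\gg0$. Let $X\subseteq\bP^{n+r}$ be an index one complete intersection of dimension $n$ with ordinary singularities whose tangent cones are complete intersections. If these all have Fano index at least $2$, then $X$ is K-stable. If they all have Fano index at least $3$, then $X$ is birationally superrigid.
\end{thm}

\begin{thm}\label{thm:vol}
Fix $r\ge1$, $\delta\ge0$, $\epsilon>0$ and let $n\gg0$. Let $X\subseteq\bP^{n+r}$ be an index one complete intersection of dimension $n$ with $\dim\Sing X\le\delta$.
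\begin{enumerate}
\item If $\hvol(x,X)\ge(1+\epsilon)^n$ for all $x\in X$, then $X$ is K-stable.
\item If $\hvol(x,X)\ge(\delta+4+\epsilon)^n$ for all $x\in X$, then $X$ is birationally superrigid.
\end{enumerate}
\end{thm}

Points of multiplicity $n-1$ on hypersurfaces show that the bound $3$ in Theorem \ref{thm:ord} is optimal. The bound $2$ there and the base $1$ in Theorem \ref{thm:vol}(1) are optimal as well. Indeed, for general forms $q,g$ of degrees $2,n$ in $x_2,\dots,x_{n+2}$, the variety $(x_0x_1+q=g=0)$ has a $\mathbb G_m$-action, so it is not K-stable. Its two singular points have smooth tangent cones of index $1$, and local volume at least $1$ by Lemma \ref{lem:cone}. We do not expect the base in Theorem \ref{thm:vol}(2) to be optimal, though it suffices to strengthen Theorem \ref{thm:known}(2); see Corollary \ref{cor:cone}. We have not made the lower bounds on $n$ explicit.

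As in \cite{Z1,LZ}, the proofs start from Nadel vanishing. We use it to bound the degrees of the generators of a multiplier ideal rather than its colength, which avoids the factorial lost in Lech's inequality. This proves Theorem \ref{thm:vol} and reduces the other two theorems to divisors $E$ of bounded log discrepancy $A(E)$. We exclude those by means of rational curves of small degree. Write $\cL_m(U)$ for the scheme of $\bC[t]/(t^m)$-points of a variety $U$.

\begin{defn}
Let $X$ have isolated singularities, let $U\subseteq\bA^{n+r}$ be the complement in $X$ of a hyperplane missing $\Sing X$, and let $E$ be a divisor centered at a point of $U$. A polynomial map $\gamma\colon\bA^1\to U$ \emph{follows} $E$ if, for every nonzero ideal $\fa\subseteq\cO_U$ and all $m\gg0$, the locus $\{\ord\fa\ge\ord_E\fa\}\subseteq\cL_m(U)$ contains the jet of $\gamma$ at $0$ and has dimension at least $mn-A(E)$ there.
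\end{defn}

\begin{thm}\label{thm:crit}
Fix $r$ and let $n\gg0$. Let $X\subseteq\bP^{n+r}$ be an index one complete intersection of dimension $n$ with isolated singularities. Suppose that a polynomial map of degree $j\ge1$ follows $E$, and that $A(E)+j<n-2r$. Then every movable boundary $M\sim_\bQ-K_X$ satisfies
\[\ord_EM\le j+\lfloor A(E)/2\rfloor.\]
\end{thm}

At an ordinary point the required curves are lines. In the setting of Theorem \ref{thm:hyp} we find them by a dimension count in the style of Tsen's theorem. The count takes place in the ambient space, and the minimal exponent serves to extend $\ord_E$ to that space with small log discrepancy.

After the preliminaries in \S\ref{sec:prelim}, we prove Theorem \ref{thm:vol} in \S\ref{sec:vol} and Theorems \ref{thm:crit} and \ref{thm:ord} in \S\ref{sec:ord}. The extension result is established in \S\ref{sec:ext}, and Theorem \ref{thm:hyp} is deduced in \S\ref{sec:hyp}.

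\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}
The ground field is $\bC$. Outside \S\ref{sec:ext}, $X\subseteq\bP^{n+r}$ is a complete intersection given by forms $f_1,\dots,f_r$ of degrees $d_i\ge2$ with $\sum d_i=n+r$, and $\dim\Sing X\le\delta$. Its hyperplane class is $H=-K_X$ and its degree is $d\le(n+1)^r$. We always assume that $n$ is large with respect to $r,\delta$ and any other constants that have been fixed. The symbol $o(1)$ denotes a quantity tending to $0$ as $n\to\infty$, uniformly in all other data.

For a prime divisor $E$ over $X$ we put $a(E)=A(E)-1\in\bZ$. A divisorial valuation $u=c\cdot\ord_E$ has $A(u)=cA(E)$, and it is \emph{integral} if $c\in\bZ$. Hilbert--Samuel multiplicity is denoted by $\e(\cdot)$. We say that the tangent cone at $x$ is a complete intersection if $\gr_{\fm_x}\cO_{X,x}$ is one. It is then cut out by the initial forms of suitable local equations $g_1,\dots,g_r$ of $X$, and its index is $\iota=n+r-\sum\mult_xg_i$.

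\subsection{Local invariants of singularities}\label{sec:local}
The local volume of an $n$-dimensional klt singularity is
\[\hvol(x,X)=\inf_{\fa}\lct(\fa)^n\e(\fa)=\inf_EA(E)^n\vol(\ord_E),\]
where $\fa$ is $\fm_x$-primary and $E$ is centered at $x$ \cite{Liu}. It is $0$ at non-klt points and $n^n$ at smooth points \cite{dFEM}. The second infimum may be taken over Koll\'ar components \cite{LX}, for which $\gr_E\cO_{X,x}$ is finitely generated. By the summation formula \cite{Tak}, ideals $\fa,\fb\subseteq\fm_x$ at a klt point satisfy
\begin{equation}\label{eq:sum}
\lct_x(\fa+\fb)\le\lct_x(\fa)+\lct_x(\fb).
\end{equation}

The minimal exponent of a hypersurface singularity is the negative of the largest root of its reduced Bernstein--Sato polynomial. It exceeds $1$ exactly when the singularity is rational \cite{Sai}. We need the following case of a theorem of Chen and Musta\c t\u a.

\begin{thm}[{\cite[Theorem 1.2]{CM}}]\label{thm:CM}
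Let $Z$ be a reduced hypersurface in a smooth $(n+1)$-fold, with minimal exponent greater than $1+\alpha$ for some $\alpha\in(0,1)\cap\bQ$. Let $\pi$ be a log resolution, with source $Y$, that is an isomorphism away from $Z$, and put $\Sigma=(\pi^*Z)_{\rm red}$. Then the natural map
\[R^1\pi_*\Omega^n_Y(\log\Sigma)(-\Sigma-\lfloor\alpha\pi^*Z\rfloor)\to R^1\pi_*\Omega^n_Y(\log\Sigma)(-\Sigma)\]
is an isomorphism.
\end{thm}

We also use two facts about the arc space of a smooth variety \cite{ELM}. First, every integral divisorial valuation $u$ is the generic order of vanishing along an irreducible closed cylinder $C(u)$ of codimension $A(u)$, which is invariant under rescaling $t$. Second, for a nonzero ideal $\fa$ and $p\ge1$, every component of the contact locus $\{\ord\fa\ge p\}$ is of the form $C(u)$.

\subsection{Birational superrigidity}\label{sec:rigid}
By the Grothendieck--Lefschetz theorems, a complete intersection of dimension at least $3$ whose singular locus has codimension at least $4$ is factorial, with Picard group $\bZ H$. Hence $X$ is birationally superrigid if it is terminal and $(X,M)$ is canonical for every movable boundary $M=\frac1e\cM$, where $\cM\subseteq|eH|$ has no fixed divisor \cite[Theorem 1.26]{CS}. We identify $M$ with $\frac1e$ times an average of many general members. We write $M^2$ for $e^{-2}$ times the intersection of two general members.

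\begin{lem}\label{lem:mult}
Let $\Gamma$ be an effective cycle of codimension $j$ on $X$, with $2j<n-\delta-1$. Then $d$ divides $\deg\Gamma$, and $\mult_p\Gamma\le\deg\Gamma/d$ outside a closed set of dimension at most $jr+\delta$.
\end{lem}

\begin{proof}
Cut with $\delta+1$ general hyperplanes. The result is smooth, and by the Lefschetz theorem the class of $\Gamma$ on it is $kH^j$ for some $k\in\bZ$. By \cite[Proposition 5]{P2} and \cite[Proposition 2.1]{Suz}, such a cycle has multiplicity at most $k$ along every subvariety of dimension $jr$.
\end{proof}

If $\mult_pM^2\le1$ at a smooth point $p$, then $(X,2M)$ is lc at $p$ \cite{dFEM}. Moreover, by the $4n^2$-inequality (see \cite{Cor}), no non-canonical center of $(X,2M)$ of codimension at least $3$ passes through $p$. By Lemma \ref{lem:mult}, both conclusions hold outside a closed set of dimension at most $2r+\delta$.

\subsection{K-stability}\label{sec:K}
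Assume that $X$ is klt and put $S(E)=\frac1d\int_0^\infty\vol(H-tE)\,dt$. An $m$-basis type divisor is $\frac1m$ times the average of the divisors of a basis of $H^0(X,mH)$. We use two facts from \cite{FO,BJ}. For $m\gg0$, every such divisor $D$ satisfies $\ord_ED\le2S(E)$ for all $E$. If there is a constant $c>1$ such that $(X,cD)$ is lc for all these $D$ and all $m\gg0$, then $X$ is K-stable.

\section{Complete intersections with large local volumes}\label{sec:vol}

In this section $X$ is klt. For an integer $c\ge0$ and a divisor $E$ over $X$, set
\[\lambda_c(E)=\sup\{\tfrac1e\ord_E\cM\mid\cM\subseteq|eH|\text{ has base locus of dimension at most }c\}.\]
Local volumes bound this number from above, and multiplier ideals bound it from below.

\begin{lem}\label{lem:upper}
Fix $c$. Let $x$ be a general point of the center of $E$, and put
\[\kappa=(dn^c)^{-1/n}\,\hvol(x,X)^{1/n}-\tfrac cn=(1-o(1))\hvol(x,X)^{1/n}-o(1).\]
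Then $A(E)\ge\kappa\lambda_c(E)$. If the center has dimension at most $c$, then also $A(E)\ge\kappa$.
\end{lem}

\begin{proof}
Suppose that for some $z\le c$, $e\ge1$ and $\lambda>0$ we have a system of parameters $h_1,\dots,h_{n-z},y_1,\dots,y_z$ at $x$, of multiplicity at most $de^{n-z}$, with $\ord_Eh_i\ge\lambda e$. The ideal $\fb=(h_i,y_k^{ne})$ has $\e(\fb)\le dn^ce^n$. By \eqref{eq:sum}, $e\lct(\fb)\le A(E)/\lambda+c/n$. Hence $A(E)\ge\kappa\lambda$.

For the first assertion take $z=c$, let the $h_i$ be general members of a system $\cM$ as above, and let the $y_k$ be general hyperplanes through $x$. The multiplicity bound is B\'ezout's theorem. For the second, let $z$ be the dimension of the center $Z$ and choose the $y_k$ in the same way. The ideal of $Z$ restricts to the maximal ideal of $x$ on $X\cap(y_1=\dots=y_z=0)$. Take $h_i$ in it generating a reduction of this maximal ideal, and $e=\lambda=1$.
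\end{proof}

\begin{lem}\label{lem:lower}
Let $\Delta\sim_\bQ tH$ be effective and let $q>t$ be an integer. If $(X,\Delta)$ is klt outside a set of dimension at most $c$, then
\[(q+c)\lambda_c(E)\ge\lfloor\ord_E\Delta\rfloor-a(E)>\ord_E\Delta-A(E).\]
\end{lem}

\begin{proof}
Let $Z$ be the subscheme defined by $\cJ=\cJ(X,\Delta)$, and let $I_Z$ be its ideal in $\bP^{n+r}$. For $i>0$ and $m\ge q-1$ we have $H^i(\cO_X(m))=0$, and $H^i(\cJ(m))=0$ by Nadel vanishing. As $X$ is projectively normal, $H^i(I_Z(m))=0$ in the same range. Thus $H^i(I_Z(q+c-i))=0$ for $0<i\le c+1$, and this also holds for $i>c+1$ because $\dim Z\le c$. By Castelnuovo--Mumford regularity, $\cJ(q+c)$ is globally generated. Finally, $\ord_E\cJ\ge\lfloor\ord_E\Delta\rfloor-a(E)$.
\end{proof}

The first consequence is a variant of \cite[Theorem 1.6]{Z1}.

\begin{cor}\label{cor:smooth}
Fix positive integers $c,T$. If $D\sim_\bQ H$ is effective and $(X,TD)$ is lc outside a set of dimension at most $c$, then $(X,\theta D)$ is klt on the smooth locus of $X$ for some rational $\theta=T-o(1)<T$ independent of $D$.
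\end{cor}

\begin{proof}
Apply Lemma \ref{lem:lower} to $tD$ and let $t$ increase to $T$. This gives $T\ord_ED\le A(E)+(T+c)\lambda_c(E)$. If the center of $E$ meets the smooth locus, then $\lambda_c(E)\le2A(E)/n$ by Lemma \ref{lem:upper}.
\end{proof}

\begin{prop}\label{prop:bounded}
Fix $\epsilon>0$ and assume that $\hvol(x,X)\ge(\delta+2+\epsilon)^n$ for all $x$. Then $X$ is terminal. If $\ord_EM>a(E)$ for a movable boundary $M\sim_\bQ H$, then $E$ is centered in $\Sing X$, and
\[3\le A(E)\le A_0,\qquad A(E)-2\le(\delta+2)\lambda_\delta(E),\]
where $A_0$ depends only on $\delta$ and $\epsilon$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:upper}, divisors centered in $\Sing X$ have $A>2$, so $X$ is terminal. By \S\ref{sec:rigid} and Corollary \ref{cor:smooth}, $(X,\theta M)$ is klt on the smooth locus for some $\theta=2-o(1)<2$. If the center of $E$ met the smooth locus, this would force $A(E)=2$. Then $M$ would have multiplicity greater than $1$ along a subvariety of codimension $2$, contradicting Lemma \ref{lem:mult}. So the center lies in $\Sing X$. Lemmas \ref{lem:lower} and \ref{lem:upper} give
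\[\lfloor\theta a(E)\rfloor-a(E)\le(\delta+2)\lambda_\delta(E)\le\frac{\delta+2}{\delta+2+\epsilon/2}A(E).\]
Hence $A(E)$ is bounded. For $n\gg0$ the left side then equals $a(E)-1$.
\end{proof}

To apply the same method to basis type divisors, we need to control them outside a set of bounded dimension.

\begin{lem}\label{lem:S}
Fix $l\ge2$. If the center of $E$ has dimension greater than $lr+\delta$, then $S(E)\le5A(E)/l$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mult}, for every effective $D\sim_\bQ H$ the pair $(X,D)$ is lc at a general point of the center. So $\vol(H-tE)=0$ for $t\ge A(E)$, and it suffices to show that $\vol(H-tE)\le d/l$ for $t=4A(E)/l$.

Suppose not. Let $\cM\subseteq|eH|$ consist of the divisors with $\ord_E\ge te$, and let $\fa$ be its base ideal. Let $eP$ be the free part of $\cM$ on a resolution of $\fa$, and put $m_i=(P^i\cdot H^{n-i})/d$. By Fujita approximation, $m_n>1/l$ for suitable $e$. The Khovanskii--Teissier inequalities give $m_l\ge m_n^{l/n}\ge1-o(1)$.

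Take general $D_1,\dots,D_l\in\cM$. Starting from $R_0=X$, write $R_{i-1}\cdot\frac1eD_i=V_i+R_i$, where $V_i$ consists of the components lying in the base locus. Then $\deg R_i=dm_i$. At a general point $p$ of the center of $E$, Lemma \ref{lem:mult} gives $\mult_pV_i\le m_{i-1}-m_i$ and $\mult_pR_l\le1$. Restrict everything to a general $l$-dimensional linear section $W$ through $p$, and put $\fb=\fa|_W+\fm_p^{2e}$. The multiplicity of $\fb$ on a cycle does not decrease when the cycle is cut properly by an element of $\fb$. Therefore
\[e^{-l}\e(\fb)\le\sum_{i=1}^l2^{l-i}\mult_pV_i+\mult_pR_l\le1+o(1).\]
By \cite{dFEM}, $e\lct(\fb)\ge(1-o(1))l$. By \eqref{eq:sum} and inversion of adjunction,
\[e\lct_p(\fa)\ge e\lct_p(\fa|_W)\ge(\tfrac12-o(1))l.\]
But $e\lct_p(\fa)\le A(E)/t=l/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
(1) Fix an integer $T$ with $1+\frac{T+\delta}{1+\epsilon/2}\le T-1$. Let $D$ be an $m$-basis type divisor with $m\gg0$. By Lemma \ref{lem:S} with $l=10T$, the pair $(X,TD)$ is lc outside a set of dimension at most $lr+\delta$. Corollary \ref{cor:smooth} and Lemmas \ref{lem:lower} and \ref{lem:upper} now give, for every $E$,
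\[(T-o(1))\ord_ED\le A(E)+(T+\delta)\lambda_\delta(E)\le(T-1)A(E).\]
So $X$ is K-stable by \S\ref{sec:K}.

(2) Suppose that $\ord_EM>a(E)$. By Proposition \ref{prop:bounded} and Lemma \ref{lem:upper}, we have both $A(E)>\delta+4$ and $A(E)-2\le\frac{\delta+2}{\delta+4}A(E)$. This is impossible.
\end{proof}

We next estimate local volumes in terms of tangent cones, with the convention $\dim\emptyset=-1$.

\begin{lem}\label{lem:cone}
Suppose that the projective tangent cone $V$ at $x$ is a complete intersection of index $\iota$, with $\dim\Sing V=s$ and $\iota\ge s+2$. Then $\hvol(x,X)\ge(\iota-s-1)^n$.
\end{lem}

\begin{proof}
Let first $s=-1$. The blowup $\widetilde X$ of $x$ is smooth along its exceptional divisor $V$, and $A(V)=\iota$. Let $E$ be centered at $x$ and put $b=\ord_E\fm_x$, so that $A(E)\ge\iota b$. A general linear projection to $\bA^n$ induces a map from $\widetilde X$ to the blowup of the origin that is \'etale at the generic point of the center of $E$. So the restriction of $\ord_E$ to $\bA^n$ has log discrepancy $A(E)+(n-\iota)b$, and its volume is at most that of $\ord_E$. Hence
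\begin{equation}\label{eq:cone}
n\cdot\vol(\ord_E)^{-1/n}\le A(E)+(n-\iota)b\le nA(E)/\iota,
\end{equation}
as required. In general, cut with $s+1$ general hyperplanes through $x$ to obtain a smooth tangent cone of index $\iota-s-1$. By \cite[Theorem 1.7]{LZ}, the ratio $\hvol/(\dim)^{\dim}$ does not increase under these cuts, and the lemma follows.
\end{proof}

Such singularities are klt by inversion of adjunction, so Theorem \ref{thm:vol} gives the following.

\begin{cor}\label{cor:cone}
Fix $r,\delta$ and let $n\gg0$. Suppose that the tangent cone at each singular point $x$ is a complete intersection of index $\iota_x$ with singular locus of dimension $s_x$. Then $X$ is K-stable if $\iota_x\ge s_x+3$ for all $x$, and birationally superrigid if $\iota_x\ge s_x+\delta+6$ for all $x$.\qed
\end{cor}

\section{Complete intersections with ordinary singularities}\label{sec:ord}

In this section $X$ has isolated singularities. We begin with the proof of Theorem \ref{thm:crit}, which needs two lemmas. The classical results used in the first one can be found in \cite[\S3.2, \S3.4]{Laz}.

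\begin{lem}\label{lem:linear}
A subvariety $B\subseteq X$ of codimension $2$ and degree $d$ is a linear section.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mult}, cutting with $2r+1$ general hyperplanes gives smooth varieties $B'\subseteq X'\subseteq\bP'$. By the Barth--Larsen theorem, $\det N_{B'/X'}=\cO(k+2)$ for some integer $k$. The bundle $\cN=N_{B'/\bP'}(-1)$ is globally generated, and $\cO(k)$ is a subbundle of $\wedge^2\cN$. If $k<0$, then $(\wedge^2\cN)(-k)$ is ample of rank at most $\dim B'$, so it has no nowhere vanishing section. Hence $k\ge0$.

By the self-intersection formula, $c_2(N_{B'/X'})=H^2$. Therefore
\[c_{r+2}(\cN)=-k\prod_i(d_i-1)\,H^{r+2}.\]
Since $\cN$ is globally generated, $k=0$ and this class vanishes. Consequently a general point of $\bP'$ lies on no tangent space of $B'$. By Fulton--Hansen, the secant variety of $B'$ is not all of $\bP'$. By Zak's theorem on linear normality, $B'$ lies in a hyperplane, and hence so does $B$. The corresponding section of $X$ has singular locus of dimension at most $r$, by Zak's theorem on tangencies. So its class group is $\bZ H$, and the lemma follows.
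\end{proof}

\begin{lem}\label{lem:floor}
Let $M=\frac1e\cM\sim_\bQ H$ be a movable boundary, and let $u$ be an integral divisorial valuation whose center has dimension greater than $2r$. Then $u(M)\le\lfloor A(u)/2\rfloor$.
\end{lem}

\begin{proof}
By \S\ref{sec:rigid}, $u(M)\le A(u)/2$. So a counterexample has $A(u)=2m+1$ and $u(M)>m$, with $m\ge1$ because $M$ is movable. Its center $B$ is then a non-canonical center of $(X,2M)$, and so has codimension $2$.

We claim that $\mult_BM^2>\frac12$. If $m\ge2$, the log canonical threshold of $M$ along $B$ is less than $\frac52$, and $\mult_BM^2>\frac{16}{25}$ by \cite{dFEM}. If $m=1$, then $u$ is obtained by two blowups, the multiplicities of $M$ along their centers satisfy $\mu_1+\mu_2>1$, and $\mult_BM^2\ge\mu_1^2+\mu_2^2>\frac12$. Thus $\deg B<2d$, and $B=(x_1=x_2=0)$ is a linear section by Lemmas \ref{lem:mult} and \ref{lem:linear}.

Choose $x_1$ so that $p_1=u(x_1)$ is maximal in the pencil, and put $p_2=u(x_2)$. Let $w$ be the monomial valuation along $B$ with these weights, and put $q=A(u)-p_1-p_2\ge0$. Let $G\in\cM$ be general. Its initial form is a weighted homogeneous polynomial in $\bC(B)[x_1,x_2]$. If $u\ne w$, the center of $u$ on the weighted blowup corresponds to an irreducible weighted homogeneous polynomial $\phi$ other than $x_1,x_2$. Let $e\nu$ be the multiplicity of $\phi$ in the initial form, and put $\nu=0$ if $u=w$. Inversion of adjunction along the exceptional divisor gives
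\[u(M)\le w(G)/e+q\nu.\]

Suppose that $p_1>p_2$. The restriction of $G$ to $(x_1=0)$ vanishes to order at most $e$ along $B$, so $w(G)\le ep_2$. Since $\phi$ contains a pure power of each variable, $w(\phi)\ge2p_2$. Thus $\nu\le\frac12$ and $u(M)\le p_2+q/2\le m$, a contradiction.

Suppose that $p_1=p_2=p$, so that $q$ is odd. Put $\mu=\mult_BM\ge\nu$. The strict transform of $M$ restricts to a divisor of bidegree $(1-\mu,\mu)$ on the exceptional divisor $B\times\bP^1$. By the maximality of $p_1$, the divisor defined by $\phi$ is not a fiber over $\bP^1$. So it meets a general fiber in a cycle of degree at least $d$, whence $\nu\le1-\mu$. In particular $\nu\le\frac12$, and
\[u(M)\le p\mu+q\nu\le p+(q-p)\nu\le p+\tfrac{q-1}2=m,\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Write $A=A(E)$, $U=X\setminus(x_0=0)$ and $M=\frac1e\cM$. Let $\fa$ be the base ideal of $\cM$ and let $p=\ord_E\fa$. We may assume that $p>ej$. Let $\gamma$ be the given map and take $m\gg0$. Choose a component of $\{\ord\fa\ge p\}\subseteq\cL_m(U)$ through $\gamma$ of dimension at least $mn-A$.

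Let $W\subseteq\cL_m(\bA^{n+r+1})$ be the closure of the set of jets $h(t)\cdot(1,\beta(t))$, where $h$ is a unit and $\beta$ lies in this component. Then $W$ is irreducible of codimension at most $rm+A$. Along it, the $f_i$ vanish to order at least $m$ and the members of $\cM$ to order at least $p$. Moreover, $W$ is invariant under scalar multiplication and under rescaling $t$. So it contains
\[\lim_{\tau\to\infty}\tau^{-j}(1,\gamma(\tau t))=t^jy,\]
where $y\ne0$ is a point of the affine cone over $X$ with $x_0(y)=0$.

Let $W'$ be a component of $W\cap\{\ord x_0\ge j\}$ through $t^jy$. Its codimension is at most $rm+A+j$. A general member has the form $t^k\beta'(t)$ with $\beta'(0)\ne0$ and $k\le j$. If $k<j$, then $x_0(\beta'(0))=0$. If $k=j$, then $\beta'(0)$ specializes to $y$. Since $(x_0=0)$ misses $\Sing X$, in both cases $\beta'(0)$ is a smooth point of the cone.

Divide the arcs lying over $W'$ by $t^k$. We get a cylinder of codimension at most $rm+A+j-(n+r+1)k$, on which $\ord f_i\ge m-d_ik$ and $\ord\fa\ge p-ek$. At smooth points of the cone the $f_i$ are part of a coordinate system, and $m-d_ik\ge p$. The cone minus its vertex is a $\mathbb G_m$-bundle over $X$. It follows that in the arc space of the smooth locus of $X$, the contact locus $\{\ord\fa\ge p-ek\}$ has codimension at most
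\[rm+A+j-(n+r+1)k-\sum_i(m-d_ik)=A+j-k.\]
By \S\ref{sec:local}, there is an integral divisorial valuation $u$, centered on the smooth locus, with $A(u)\le A+j-k$ and $u(M)\ge\ord_EM-k$. Its center has codimension at most $A(u)<n-2r$. By Lemma \ref{lem:floor},
\[\ord_EM\le k+\lfloor(A+j-k)/2\rfloor\le j+\lfloor A/2\rfloor.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
K-stability follows from Corollary \ref{cor:cone}. Assume that all indices are at least $3$ and that $\ord_EM>a(E)$. By Lemma \ref{lem:cone} and Proposition \ref{prop:bounded}, $E$ is centered at a singular point $x$, the number $A=A(E)$ is bounded, and $A-2\le2\lambda_0(E)$.

We use the notation from the proof of Lemma \ref{lem:cone}. B\'ezout's theorem gives $\lambda_0(E)^n\vol(\ord_E)\le d$, so $\lambda_0(E)\le b+o(1)$ by \eqref{eq:cone}. Hence $A\le2b+2$. On the other hand $A=\iota b+q$, where $q=A_{(\widetilde X,V)}(E)$ vanishes only for $E=V$. It follows that $b=1$, $q\le1$ and $A\in\{3,4\}$. Thus either $E=V$, or $q=1$ and $E$ is obtained by blowing up a prime divisor $Z$ of $V$. In the latter case $Z$ is cut out on $V$ by a form $g$.

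There is a line on $X$ through $x$. Indeed, in affine coordinates centered at $x$, the $f_i$ have $n+r$ homogeneous components of positive degree, and the linear ones are dependent. So they have a common zero in $\bP^{n+r-1}$. On the local complete intersection $\widetilde X$, this line has anticanonical degree $2-\iota\ge-2$. By \cite[II.1.3]{Kol} it moves in a family of dimension at least $n-5$, whose members are again lines through $x$. If $q=1$, we may therefore choose a line whose direction lies in $Z$.

We check that the line follows $E$. Consider the jets in $\cL_m(U)$ based at $x$, and if $q=1$ require that $g$ vanish on their linear term. In $\cL_m(\bA^{n+r})$ this set is defined by
\[n+r+q+\sum_i(m-\mult_xg_i)=rm+A\]
equations, so each of its components has dimension at least $mn-A$. We must show that a function $h$ with $\ord_Eh\ge p$ vanishes to order at least $p$ on these jets, for $m\ge p$. This is clear if $q=0$. If $q=1$, let the initial form of $h$ have degree $k$ and be divisible by exactly $g^i$. Then $p\le\ord_Eh\le k+i$. The initial form has order at least $k+i$ both along $E$ and along our jets, so we may subtract it and repeat.

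Theorem \ref{thm:crit} now gives $\ord_EM\le1+\lfloor A/2\rfloor=a(E)$, a contradiction.
\end{proof}

\section{Extension of valuations from a hypersurface}\label{sec:ext}

In this section $x\in X=(f=0)\subseteq\bA^{n+1}$ is any hypersurface singularity with $\ta_x(X)>1+\alpha$, where $\alpha\in(0,1)\cap\bQ$. We write $\cO=\cO_{\bA^{n+1},x}$.

\begin{thm}\label{thm:ext}
Let $E$ be a divisor over $X$ centered at $x$ such that $B=\gr_E\cO_{X,x}$ is finitely generated. For every rational $\sigma>A(E)/\alpha$ there is a divisorial valuation $w$ on $\bA^{n+1}$, centered at $x$ and with values in $\bZ+\bZ\sigma$, such that
\[w(f)=\sigma,\qquad A(w)=A(E)+\sigma,\qquad\vol(w)=\vol(\ord_E)/\sigma,\]
and every $g\in\cO_{X,x}$ has a lift to $\cO$ of value at least $\ord_Eg$.
\end{thm}

We first construct an approximate derivative in the direction normal to $X$.

\begin{lem}\label{lem:der}
One can assign to every $g\in\cO$ an element $g'\in\cO$, with $f'|_X=1$, so that the following holds. For every divisorial valuation $w$ on $\bA^{n+1}$ centered at $x$, there is a rational vector field $\xi$ such that
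\[w(\xi g-g')\ge w(g)+\alpha w(f)-A(w)\quad\text{for all }g\in\cO.\]
\end{lem}

\begin{proof}
Let $\Omega$ be the standard volume form, and take $\pi$, $Y$, $\Sigma$ as in Theorem \ref{thm:CM} over a small affine neighborhood of $x$. As $X$ is canonical, inversion of adjunction shows that the only pole of $\Omega/f$ on $Y$ is the strict transform $X_Y$ of $X$.

On the members $U_i$ of a fine affine cover of $Y$, choose regular $n$-forms $\eta_i$ that pull back to $\mathrm{Res}(\Omega/f)$ on $X_Y$ and to zero on the other components of $\Sigma$. Explicitly, if $\Omega/f=\phi\,\frac{dy_0}{y_0}\wedge dy_1\wedge\dots\wedge dy_n$ in coordinates adapted to $\Sigma$, take $\phi\,dy_1\wedge\dots\wedge dy_n$; away from $X_Y$ take $0$. The differences $\eta_i-\eta_j$ form a cocycle in $\Omega^n_Y(\log\Sigma)(-\Sigma)$. By Theorem \ref{thm:CM}, after changing the $\eta_i$ by sections of this sheaf, we may assume that
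\[\eta_i-\eta_j\in\Omega^n_Y(\log\Sigma)(-\Sigma-\lfloor\alpha\pi^*X\rfloor).\]
Define rational vector fields $\xi_i$ by $dg\wedge\eta_i=(\xi_ig)\Omega$.

Given $g\neq0$, shrink the neighborhood so that $g$ is regular. Pass to a log resolution $Y'\to Y$ of $fg$ that is an isomorphism where $fg\ne0$, and put $\Gamma=\mathrm{div}(g)+\alpha\,\mathrm{div}(f)$ on $Y'$. Since $dg/g$ is a logarithmic form, the cocycle $dg\wedge(\eta_i-\eta_j)$ takes values in
\[\omega_{Y'}(\Gamma_{\rm red}-\lceil\Gamma\rceil)=\omega_{Y'}(-\lfloor(1-\tau)\Gamma\rfloor),\qquad0<\tau\ll1.\]
This sheaf has no $H^1$, by local vanishing \cite[Theorem 9.4.1]{Laz}. So it has local sections $\psi_i$ such that the forms $dg\wedge\eta_i-\psi_i$ glue to a regular form on $Y'$, which we write as $g'\Omega$.

If the center of $w$ meets $U_i$, then $(\xi_ig-g')\Omega=\psi_i$ gives $A(w)+w(\xi_ig-g')\ge w(\Gamma)$. So we may take $\xi=\xi_i$. For $g=f$, the $\psi_i$ vanish along $X_Y$ and $\xi_if=1$ there, so $f'|_X=1$.
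\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Choose homogeneous generators of $B$, of degrees $a_j>0$, and homogeneous generators $P_l$ of the ideal of relations, of degrees $p_l$. Let $z=(z_j)$ be elements of $\cO$ whose restrictions to $X$ represent the generators. For $\sigma>0$, give $z_j$ weight $a_j$ and $f$ weight $\sigma$. Let $\cF^p\subseteq\cO$ be the ideal generated by the monomials in $z,f$ of weight at least $p$. This filtration induces the filtration by $\ord_E$ on $\cO_{X,x}$. Call $(z,\sigma)$
\begin{align*}
\textit{good}&\quad\text{if }P_l(z)\in\cF^{>p_l}\text{ and }fz_j'\in\cF^{>a_j}\text{ for all }l,j;\\
\textit{admissible}&\quad\text{if }P_l(z)\in\cF^{>p_l}+f\cF^{p_l-\sigma}\text{ and }fz_j'\in\cF^{a_j}\text{ for all }l,j.
\end{align*}
Let $p_0$ be the maximum of the $a_j$ and $p_l$. Every pair with $\sigma>p_0$ is good. Suppose that $(z,\sigma)$ is good, that $\sigma_1<\sigma$, and that the interval $(\sigma_1,\sigma)$ contains no fraction $k/i$ with $1\le k\le p_0$ and $i\ge1$. Then $(z,\sigma_1)$ is admissible, as one sees monomial by monomial. Only finitely many such fractions exceed $A(E)/\alpha$. So the theorem follows by descending induction from the next statement.

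\begin{claim*}
If $(z,\sigma)$ is admissible and $\sigma>A(E)/\alpha$ is rational, then $\cF$ is the filtration of a valuation $w$ as in the theorem, and $z$ can be changed so that $(z,\sigma)$ is good.
\end{claim*}

The ring $G=\gr_\cF\cO$ has dimension $n+1$ and is generated by the classes of the $z_j$ and the class $y$ of $f$. By admissibility, the surjection $G/(y)\to B$ is an isomorphism. Let $\mathfrak p$ be a minimal prime of $G$ with $\dim G/\mathfrak p=n+1$. Then $G/(\mathfrak p,y)$ is an $n$-dimensional quotient of the domain $B$, so $\mathfrak p\subsetneq(y)$. Hence $\mathfrak p=y\mathfrak p=0$. Thus $G$ is a domain and $\cF$ comes from a valuation $w$. It is divisorial since its values are rational and $\dim G=n+1$.

To compute $A(w)$, rescale so that all weights are integers. Let $\mathcal A\supseteq\mathcal X$ be the spectra of the extended Rees algebras of $w$ and $\ord_E$, with parameter $t$. The forms $t^{-A(w)}\Omega\wedge dt$ and $t^{-A(E)}\mathrm{Res}(\Omega/f)\wedge dt$ have no zeros or poles on $\mathcal A$ and $\mathcal X$ respectively (cf.\ \cite[\S4]{BHJ}). At the generic point of $\operatorname{Spec}B$, the functions $t$ and $t^{-\sigma}f$ are regular parameters of $\mathcal A$, and the second defines $\mathcal X$. Taking the residue along $\mathcal X$ gives $A(w)=A(E)+\sigma$.

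Since $\alpha\sigma>A(E)$, Lemma \ref{lem:der} now yields a vector field $\xi$ with
\begin{equation}\label{eq:der}
w(\xi g-g')>w(g)-\sigma\quad\text{for all }0\ne g\in\cO.
\end{equation}
In particular $w(\xi f-1)>0$, and $w(\xi z_j)\ge a_j-\sigma$ by admissibility. Every $g$ is a linear combination of monomials of weight at least $w(g)$, up to an element of arbitrarily large value, and a rational vector field lowers a divisorial valuation by a bounded amount. Hence $w(\xi g)\ge w(g)-\sigma$ for all $g$.

By \eqref{eq:der}, $\xi$ therefore induces a derivation $\partial$ of $G$ of degree $-\sigma$, which sends the class of $g$ to the class of $g'$. It is locally nilpotent and $\partial y=1$. So $G=(\ker\partial)[y]$ and $\ker\partial\cong B$, which gives the formula for the volume. Finally, add multiples of $f$ to the $z_j$ so that their classes in degree $a_j$ lie in $\ker\partial$. These classes and $y$ still generate $G$, so $\cF$ is unchanged. They satisfy the relations $P_l$ and are killed by $\partial$, so the new pair is good.
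\end{proof}

Apply the theorem to Koll\'ar components, use $A(w)^{n+1}\vol(w)\ge(n+1)^{n+1}$, and let $\sigma$ decrease to $A(E)/\alpha$. We obtain
\begin{equation}\label{eq:volume}
\hvol(x,X)\ge\Big(\frac{n+1}{1+\alpha}\Big)^{n+1}\alpha^n.
\end{equation}

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
We may assume that $\epsilon$ is rational. Put $\alpha=(2+\epsilon/2)/n$. By \eqref{eq:volume}, $\hvol(x,X)\ge(2+\epsilon/2)^n$ for all $x$ when $n\gg0$. So $X$ is K-stable by Theorem \ref{thm:vol} and terminal by Proposition \ref{prop:bounded}.

Suppose that $(X,M)$ is not canonical for some movable boundary $M\sim_\bQ H$, and let $E$ compute its canonical threshold $c<1$. By Proposition \ref{prop:bounded}, $E$ is centered at a singular point $x$, and $A=A(E)$ satisfies $3\le A\le A_0$. Since $E$ has discrepancy zero for the klt pair $(X,cM)$, the ring $\gr_E\cO_{X,x}$ is finitely generated \cite{BCHM}.

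Let $U\subseteq\bA^{n+1}$ be the complement in $X$ of a general hyperplane, and put
\[j=\lfloor(A-1)/2\rfloor\ge1,\qquad\sigma=1+\max\{\lfloor A/\alpha\rfloor,\,(n+1)j\}.\]
As $A\le2(j+1)$, we have $A/\alpha\le\frac{4}{4+\epsilon}\,n(j+1)$. Since $A$ is bounded, for $n\gg0$ we get
\begin{equation}\label{eq:count}
A+\sigma<(n+1)(j+1).
\end{equation}

Let $w$ be the integral valuation given by Theorem \ref{thm:ext}. The cylinder $C(w)$ in the arc space of $\bA^{n+1}$ has codimension $A+\sigma$. It contains the constant arc at $x$, because it is closed and invariant under rescaling $t$, and it contains no other constant arc. Polynomial arcs of degree at most $j$ form a vector space of dimension $(n+1)(j+1)$. By \eqref{eq:count}, $C(w)$ contains a nonconstant one, say $\gamma$. The polynomial $f(\gamma(t))$ has degree at most $(n+1)j$ and vanishes to order at least $\sigma>(n+1)j$. So it is zero, and $\gamma$ maps to $U$.

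We claim that $\gamma$ follows $E$. For $m\gg0$, the condition $\ord f\ge m$ imposes $m-\sigma$ equations on the image of $C(w)$ in $\cL_m(\bA^{n+1})$. They define a closed subset of $\cL_m(U)$ whose dimension at $\gamma$ is at least
\[m(n+1)-(A+\sigma)-(m-\sigma)=mn-A.\]
By the lifting property in Theorem \ref{thm:ext}, any given ideal $\fa$ has order at least $\ord_E\fa$ on this subset once $m\ge\ord_E\fa$. This proves the claim.

As $1\le\deg\gamma\le j$, Theorem \ref{thm:crit} gives
\[\ord_EM\le\lfloor(A-1)/2\rfloor+\lfloor A/2\rfloor=a(E).\]
This contradicts the choice of $E$. Hence $X$ is birationally superrigid.
\end{proof}

\end{document}
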